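\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\St}{\mathcal S}
\newcommand{\les}{\lesssim}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\,d}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title[A potential in Brownian motion of arbitrary amplitude]{Strichartz Estimates for a Potential in Brownian Motion of Arbitrary Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove endpoint Strichartz estimates, on average, for Schr\"odinger's equation with any real potential in $L^{d/2,\infty}(\R^d)$, $d\ge3$, carried by a Brownian motion of any amplitude $\alpha>0$. For potentials in $L^{d/2,1}$ we find the optimal dependence on $\alpha$, both at zero and at infinity.
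\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Let $B_t$ be standard Brownian motion in $\R^d$, $d\ge3$, let $V$ be real-valued, and let $\alpha>0$. This paper is about the equation
\be\label{eq}
i\partial_tZ=-\Delta Z+V_tZ,\qquad V_t(x)=V(x-\alpha B_t),\qquad Z(0)=Z_0\in L^2,
\ee
with deterministic initial data. On the time interval $[0,\infty)$ put
$$
\St=L^\infty_tL^2_x\cap L^2_tL^{q,2}_x,\qquad q=\frac{2d}{d-2}.
$$

The main theorem of Beceanu and Soffer \cite[Theorem 1.5]{BS1} states that, if $d=3$, $V\in L^{3/2,1}$, and $\alpha$ is large enough, then
\be\label{BS}
\sup_{\|Z_0\|_2=1}\E\|Z-e^{it\Delta}Z_0\|_{\St}\le C\alpha^{-2}\|V\|_{L^{3/2,1}}.
\ee
Their argument sums the Duhamel series, which requires $\alpha^2\gtrsim\|V\|_{L^{3/2,1}}$. For small $\alpha$ the potential is not a perturbation: its bound states survive for a time of order at least $\alpha^{-2}$.

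We remove the restriction on $\alpha$ and enlarge the class of potentials to all of $L^{d/2,\infty}$. Nothing is assumed about the size of $V$, or about eigenvalues and resonances of $-\Delta+V$.

A \emph{solution} along a given path is a function $Z\in C_tL^2_x\cap L^2_{t,\mathrm{loc}}L^{q,2}_x$ that satisfies Duhamel's formula. Throughout, $C$ depends only on $d$, and
$$
\Lambda=\|V\|_{L^{d/2,\infty}},\qquad \ell=\log^{1/2}(2+\Lambda).
$$

\subsection{Strichartz estimates}

\begin{theorem}\label{main}
Let $V\in L^{d/2,\infty}$ be real and let $\alpha>0$. For each $Z_0\in L^2$, equation \eqref{eq} almost surely has a unique solution. This solution is adapted, conserves the $L^2$ norm, and satisfies
$$
\big(\E\|Z\|_{\St}^2\big)^{1/2}\le C_*\|Z_0\|_2,\qquad C_*=\exp\big((2+\Lambda+\alpha^{-1})^C\big).
$$
\end{theorem}

The theorem applies to $V=c|x|^{-2}$ for every real $c$. When $c<-(d-2)^2/4$, the static Hamiltonian is unbounded below and has many self-adjoint extensions. An arbitrarily weak Brownian motion of the center thus yields a unique solution in the Strichartz class. Almost sure scattering and a Gaussian tail bound follow in Corollary \ref{cor}.

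For slightly smaller classes of potentials the constant is much better. Let $L^{d/2,\infty}_0$ be the closure of $C_c^\infty$ in $L^{d/2,\infty}$; it contains $L^{d/2}$.

\begin{theorem}\label{rate}
Let $V$ be real and let $\alpha>0$.
\begin{enumerate}
\item[i)] If $V\in L^{d/2,1}$, then
$$
\big(\E\|Z-e^{it\Delta}Z_0\|_{\St}^2\big)^{1/2}\le\frac{C\ell}{\alpha(1+\alpha)}\|V\|_{L^{d/2,1}}\|Z_0\|_2.
$$
The factor $\ell$ can be omitted when $\alpha^2\ge C\|V\|_{L^{d/2,1}}$.
\item[ii)] If $V\in L^{d/2,\infty}_0$, then $(\E\|Z\|_{\St}^2)^{1/2}\le C_V(1+\alpha^{-1})\|Z_0\|_2$, where $C_V$ does not depend on $\alpha$.
\end{enumerate}
\end{theorem}

Part i) contains \eqref{BS} for real $V$, with an independent proof. Both powers of $\alpha$ are optimal.

\begin{proposition}\label{sharp}
Let $\Theta(\alpha)=\sup_{\|Z_0\|_2=1}\E\|Z-e^{it\Delta}Z_0\|_{\St}$.
\begin{enumerate}
\item[i)] If $V\in L^{d/2,\infty}$ and $-\Delta+V$ has an eigenfunction in $H^1$, then $\liminf_{\alpha\to0}\alpha\,\Theta(\alpha)>0$.
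\item[ii)] If $V\in L^{d/2,1}$ and $V\ne0$, then $\liminf_{\alpha\to\infty}\alpha^2\Theta(\alpha)>0$.
\end{enumerate}
\end{proposition}

Two questions are left open: whether $\ell$ can always be omitted, and whether the rate $\alpha^{-1}$ holds for $V$ outside $L^{d/2,\infty}_0$.

\subsection{Local decay}
Both theorems rest on a bound for the mean time that the solution spends in a set traveling with the potential.

\begin{theorem}\label{decay}
Under the hypotheses of Theorem \ref{main}, every measurable $A\subset\R^d$ satisfies
$$
\E\int_0^\infty\!\!\int_{A+\alpha B_t}|Z(t,x)|^2\dd x\dd t\le C\,\frac{\log(2+\Lambda)}{\alpha^2}\,|A|^{2/d}\,\|Z_0\|_2^2.
$$
\end{theorem}

Up to the logarithm, this is the usual bound for the occupation time of $A$ by $\alpha B_t$ itself.

Section \ref{s2} treats the low frequencies in Theorem \ref{decay}, with a constant that does not depend on $V$ at all. Section \ref{s3} treats the high frequencies. To sum over the infinitely many scales of a potential in $L^{d/2,\infty}$, we show in Section \ref{s4} that the time spent at each scale is controlled by the mass eventually radiated at the matching frequency. Section \ref{s5} contains the proofs of Theorem \ref{rate} and Proposition \ref{sharp}.

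\subsection{History of the problem}
Pillet \cite{Pil} proved almost sure asymptotic completeness for a class of confined Markovian potentials. The use of the averaged density matrix goes back to his work. For a Brownian path in $\R^3$, Cheremshantsev \cite{Ch1} proved almost sure completeness when $V\in L^2$ is $O(|x|^{-7/2-\delta})$ at infinity; see also \cite{Ch2}, and the account in \cite{BS1} of the extension to decay like $|x|^{-5/2}$. These results concern wave operators rather than space-time bounds.

The closest work is \cite{BS1}, described above. Later, Beceanu and Soffer \cite{BS2} obtained averaged Strichartz estimates for large random potentials in $L^1\cap L^\infty$, under a nondegeneracy assumption. There the driving Markov process has a compact state space and an integrable ground state, which excludes \eqref{eq}. For the static potential $c|x|^{-2}$, Strichartz estimates were proved in \cite{BPST} when $c>-(d-2)^2/4$.

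Several of our tools are borrowed. Section \ref{s2} adapts Stampacchia's truncation method \cite{Sta} to operators. Its classical counterparts are elliptic bounds that are uniform in an incompressible drift, as in \cite{BKNR}. The dyadic decomposition of the Duhamel integral follows Keel--Tao \cite{KT} and Christ--Kiselev \cite{CK}. Weighted estimates are derived from the Stein--Tomas theorem as in Ruiz--Vega \cite{RV}. The heat kernel bound \eqref{heat} is the starting point of \cite{BS1}.

\subsection{Notations}
We write $a\les b$ for $a\le Cb$. The Brownian filtration is $\mathcal F_t$, and ``adapted'' means progressively measurable. Set
$$
u(t,x)=Z(t,x+\alpha B_t),\qquad \chi_A(t)=1_{A+\alpha B_t},\qquad DF(t)=\int_0^te^{i(t-s)\Delta}F(s)\dd s.
$$
Duhamel's formula reads $Z=e^{it\Delta}Z_0-iD(V_tZ)$. For random functions let
$$
\nn{F}^2=\E\int_0^\infty\|F(t)\|_2^2\dd t,\qquad
\|F\|_{LD}=\sup_{0<|A|<\infty}|A|^{-1/d}\nn{\chi_AF}.
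$$

The multiplier $P_{\le N}$ has symbol $\beta(\xi/N)$, where $\beta$ is smooth, radial, and nonincreasing, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. Also $P_{>N}=1-P_{\le N}$ and $P_l=P_{\le2^l}-P_{\le2^{l-1}}$. The Hardy--Littlewood maximal operator is $\mathcal M$.

We call $V$ \emph{tame} if it is real, bounded, and zero outside a set of finite measure. For bounded real $V$, equation \eqref{eq} has a unitary propagator along every continuous path. In all proofs $\|Z_0\|_2=1$. Standard estimates and the symmetries of \eqref{eq} are listed in Appendix \ref{app}.

\section{Bounds for the averaged density matrix}\label{s2}

\begin{proposition}\label{low}
Let $V$ be real and bounded, $|A|\le1$, and $N\ge2$. Then, with a constant independent of $V$,
$$
\nn{\chi_AP_{\le N}Z}^2\les\alpha^{-2}\log N.
$$
\end{proposition}

Let $\widehat K(\xi,\eta)$ be the kernel of a Hilbert--Schmidt operator $K$ in Fourier variables. Define $\partial_jK$ and $\partial^2K$ by the kernels $(\xi_j-\eta_j)\widehat K$ and $|\xi-\eta|^2\widehat K$, and put $\partial K=(\partial_jK)_{1\le j\le d}$. Fix $\delta>0$ and set
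$$
\varrho(t)=\E\big[u(t)\otimes\overline{u(t)}\big],\qquad\rho=\alpha^2\int_0^\infty e^{-\delta t}\varrho(t)\dd t.
$$
The operator $\rho$ is nonnegative and of trace class. All constants below are independent of $\delta$.

Write Duhamel's formula for $Z\otimes\overline Z$, translate by $\alpha B_t$, and take expectations. Since $B_t-B_s$ is independent of $u(s)$, we get
$$
\widehat\varrho(t)=e^{-tz}\widehat\varrho(0)-i\int_0^te^{-(t-s)z}\,\widehat{[V,\varrho(s)]}\dd s,
$$
where $z=i(|\xi|^2-|\eta|^2)+\frac{\alpha^2}2|\xi-\eta|^2$. Hence $(\delta+z)\widehat\rho=\alpha^2\widehat\varrho(0)-i\widehat{[V,\rho]}\in L^2$. In particular, $(|\xi|^2-|\eta|^2)\widehat\rho$ and $|\xi-\eta|^2\widehat\rho$ both lie in $L^2$. With $H=-\Delta+V$, we obtain
\be\label{lind}
\delta\rho+i[H,\rho]+\tfrac{\alpha^2}2\partial^2\rho=\alpha^2\varrho(0),
\ee
and each term is Hilbert--Schmidt.

\begin{lemma}\label{test}
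Let $f,g$ be real Lipschitz functions on $[0,\infty)$ that vanish at $0$, with $f$ bounded and nondecreasing. Let $\mu\ge0$ be bounded. Suppose that
\be\label{fg}
(g(a)-g(b))^2\mu(b)^2\le(f(a)-f(b))(a-b)\qquad\text{for all }a,b\ge0.
\ee
Then $\partial g(\rho)$ is Hilbert--Schmidt and $\|(\partial g(\rho))\mu(\rho)\|_{HS}^2\le2\sup f$.
\end{lemma}

\begin{proof}
Consider the group $K\mapsto e^{isH}Ke^{-isH}$ on Hilbert--Schmidt operators. Its generator is a bounded perturbation of multiplication by $i(|\xi|^2-|\eta|^2)$, so $\rho$ is in its domain. Thus $s\mapsto\tr(f(\rho)e^{isH}\rho e^{-isH})$ is differentiable. Because $f$ is nondecreasing, von Neumann's trace inequality shows that this function is largest at $s=0$. Therefore $\tr(f(\rho)[H,\rho])=0$. Pairing \eqref{lind} with $f(\rho)\ge0$ gives
\be\label{diss}
\tr(f(\rho)\partial^2\rho)\le2\sup f.
\ee

Let $\tau$ be the translation with symbol $e^{ih\xi_j}$. In an orthonormal eigenbasis of $\rho$, with eigenvalues $\lambda_n$, the entries of $[\tau,g(\rho)]$ are $\tau_{mn}(g(\lambda_n)-g(\lambda_m))$. Hence
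$$
\begin{aligned}
\|[\tau,g(\rho)]\|_{HS}^2&\le\|g'\|_\infty^2\|[\tau,\rho]\|_{HS}^2,\\
\|[\tau,g(\rho)]\mu(\rho)\|_{HS}^2&\le\big\langle[\tau,f(\rho)],[\tau,\rho]\big\rangle_{HS}.
\end{aligned}
$$
Commutation with $\tau$ multiplies Fourier kernels by $e^{ih\xi_j}-e^{ih\eta_j}$. Divide by $h^2$ and let $h\to0$. By Fatou's lemma, the first line shows that $\partial_jg(\rho)$ is Hilbert--Schmidt. Dominated convergence then applies to the second line. Sum over $j$ and use \eqref{diss}.
\end{proof}

For the rest of this section let
$$
\mu(\lambda)=\max(1,\lambda)^{-1/8},\qquad\|\phi\|_*=\|\widehat\phi\|_2+\|\widehat\phi\|_\infty.
$$

\begin{lemma}\label{column}
If $\eta\in\R^d$ and $|\widehat\psi(\xi)|\le|\widehat\phi(\xi)|/|\xi-\eta|$, then $\|\mu(\rho)^{-1}\psi\|_2\les\|\phi\|_*$.
\end{lemma}

\begin{proof}
Let $\|\phi\|_*=1$. Since $d\ge3$, every $h$ satisfies
$$
\sup_\zeta\int\frac{|\widehat h(\xi)|^2}{|\xi-\zeta|^2}\dd\xi\les\|h\|_*^2.
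$$
This gives $\|\psi\|_2\les1$. By Cauchy--Schwarz it also gives $\|Kh\|_2\les\|\partial K\|_{HS}\|h\|_*$.

Apply Lemma \ref{test} with $f=g=\min(\cdot,\lambda)$ and with $1$ in place of $\mu$. It yields $\|\partial\min(\rho,\lambda)\|_{HS}^2\le2\lambda$. The spectral projection $\Pi_\lambda=1_{(\lambda,\infty)}(\rho)$ therefore satisfies
$$
\|\Pi_\lambda h\|_2\le\lambda^{-1}\|\min(\rho,\lambda)h\|_2\les\lambda^{-1/2}\|h\|_*.
$$

For $\lambda\ge1$, split $\widehat\psi$ at $|\xi-\eta|=\lambda^{-1/3}$. The inner part has $L^2$ norm $\les\lambda^{-1/6}$, and the outer part has $*$-norm at most $\lambda^{1/3}$. So $\|\Pi_\lambda\psi\|_2\les\lambda^{-1/6}$, and
\[
\|\mu(\rho)^{-1}\psi\|_2\le\|\psi\|_2+\sum_{n\ge0}2^{(n+1)/8}\|\Pi_{2^n}\psi\|_2\les1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
Put $\lambda_0=N^{-d}$ and
$$
g(\lambda)=(\sqrt\lambda-\sqrt{\lambda_0})_+,\qquad f(\lambda)=\int_{\lambda_0}^{\max(\lambda,\lambda_0)}\mu(s)^2\,\frac{ds}s.
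$$
Then $\sup f=d\log N+4$. The function $\mu$ is nonincreasing, and $f,g,\mu$ are constant on $[0,\lambda_0]$. So it is enough to check \eqref{fg} for $a>b\ge\lambda_0$. In that range
$$
\begin{aligned}
(\sqrt a-\sqrt b)^2&\le(a-b)\big(1-\sqrt{b/a}\big),\\
f(a)-f(b)&\ge\mu(b)^2\int_b^a\sqrt{b/s}\,\frac{ds}s=2\mu(b)^2\big(1-\sqrt{b/a}\big).
\end{aligned}
$$
Thus \eqref{fg} holds, and $\|(\partial g(\rho))\mu(\rho)\|_{HS}^2\les\log N$.

Take $K$ with $\|K\|_{HS}=1$, let $M=P_{\le N}1_AK$, and define $M_j$ by
$$
\widehat M_j(\xi,\eta)=\frac{\eta_j-\xi_j}{|\eta-\xi|^2}\widehat M(\xi,\eta).
$$
The column $\widehat M(\cdot,\eta)$ is the Fourier transform of $P_{\le N}1_Ak_\eta$, where $\widehat k_\eta=\widehat K(\cdot,\eta)$. Since $|A|\le1$, we have $\|P_{\le N}1_Ak_\eta\|_*\les\|k_\eta\|_2$. Lemma \ref{column}, applied to each column, gives $\|\mu(\rho)^{-1}M_j\|_{HS}\les1$. Consequently
$$
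|\tr(g(\rho)M)|=\Big|\sum_j\tr\big((\partial_jg(\rho))\mu(\rho)\,\mu(\rho)^{-1}M_j\big)\Big|\les\log^{1/2}N.
$$
By duality, $\|g(\rho)P_{\le N}1_A\|_{HS}^2\les\log N$. Moreover,
$$
\|(\rho^{1/2}-g(\rho))P_{\le N}1_A\|_{HS}^2\le\lambda_0\|P_{\le N}1_A\|_{HS}^2\les1.
$$
Hence
$$
\alpha^2\,\E\int_0^\infty e^{-\delta t}\|1_AP_{\le N}u(t)\|_2^2\dd t=\|\rho^{1/2}P_{\le N}1_A\|_{HS}^2\les\log N.
$$
Let $\delta\to0$.
\end{proof}

\section{Local decay}\label{s3}

Let $V^*$ be the decreasing rearrangement of $|V|$. For $k\in\mathbb Z$ put
$$
A_k=\{V^*(2^{-kd})<|V|\le V^*(2^{-(k+1)d})\},\qquad c_k=4^{-k}V^*(2^{-(k+1)d}).
$$
These sets partition $\{V\ne0\}$ up to a null set, and
$$
|A_k|\le2^{-kd},\quad|V|\le c_k4^k\text{ on }A_k,\quad\sup_kc_k\les\Lambda,\quad\sum_kc_k\les\|V\|_{L^{d/2,1}}.
$$
The function $\sum_k4^k1_{A_k}$ has $L^{d/2,\infty}$ norm $\les1$. H\"older's inequality and duality give
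\be\label{atoms}
\sum_k4^k\|1_{A_k}h\|_2^2\les\|h\|_{L^{q,2}}^2,\qquad\|Vh\|_{L^{q',2}}^2\les\sum_kc_k^24^k\|1_{A_k}h\|_2^2.
\ee
Set $m_k=2^k\nn{\chi_{A_k}Z}$ and $\Sigma=(\E\|Z\|_{\St}^2)^{1/2}$. By \eqref{atoms} and \eqref{KT},
\be\label{sigma}
m_k\le\|Z\|_{LD},\qquad\|m\|_{\ell^2}\les\Sigma\les1+\|(c_km_k)\|_{\ell^2}.
\ee

We need two estimates for the free flow. The function $\E\chi_A(t)=e^{\alpha^2t\Delta/2}1_A$ is bounded by $C\min(1,|A|(\alpha^2t)^{-d/2})$. So, for deterministic $h$,
\be\label{heat}
\E\|\chi_A(t)e^{it\Delta}h\|_2^2\les\min\big(1,|A|(\alpha^2t)^{-d/2}\big)\|h\|_2^2.
\ee
In particular $\|e^{it\Delta}h\|_{LD}\les\alpha^{-1}\|h\|_2$. The second estimate is
\be\label{smooth}
\nn{\chi_Ae^{it\Delta}P_{>N}h}\les N^{-1/(d+1)}\|h\|_2\qquad\text{if }|A|\le1.
\ee
To prove it, note that $\E\chi_A(t)\les\mathcal M1_A$ and $\|\mathcal M1_A\|_{(d+1)/2}\les1$. Put $h_R(x)=\int_{|\xi|=R}e^{ix\cdot\xi}\widehat{P_{>N}h}(\xi)\dd S(\xi)$. By Plancherel's theorem in $t$, H\"older's inequality, and \eqref{ST}, the square of the left side of \eqref{smooth} is at most
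$$
C\int_N^\infty\|h_R\|_{2(d+1)/(d-1)}^2\,\frac{dR}R\les\int_N^\infty R^{-2/(d+1)}\int_{|\xi|=R}|\widehat h|^2\dd S\dd R.
$$
This gives \eqref{smooth}.

For dyadic intervals $I,J\subset[0,\infty)$ of equal length, write $I\prec J$ if $I$ is to the left of $J$, they are not adjacent, and their parents are adjacent. The squares $I\times J$ with $I\prec J$ partition $\{0<s<t\}$ up to a null set. Each interval has at most two partners on either side. Thus
$$
DF=\sum_{j\in\mathbb Z}D_jF,\qquad D_jF(t)=\sum_{\substack{I\prec J\\|I|=2^j}}1_J(t)e^{it\Delta}F_I,\qquad F_I=\int_Ie^{-is\Delta}F(s)\dd s.
$$
If $F$ is adapted, then $F_I$ is $\mathcal F_{\sup I}$-measurable. After conditioning at time $\sup I$, we may therefore apply \eqref{heat} and \eqref{smooth} to $e^{it\Delta}F_I$ on $J$. The time elapsed since $\sup I$ is then at least $2^j$.

\begin{lemma}\label{high}
Let $\theta=1/(2d+2)$, $N\ge1$, $|A|\le r^d$, and $|A'|\le R^d$. If $F=\chi_{A'}F$ is adapted, then
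$$
\nn{\chi_AP_{>N/r}DF}\les N^{-\theta}\min(R/r,r/R)^{1/8}\,rR\,\nn F.
$$
\end{lemma}

\begin{proof}
By scaling, take $r=1$ and $\nn F=1$. Put $\sigma=2^j$ and $a_j=R^{-1}\nn{\chi_AP_{>N}D_jF}$. Cauchy--Schwarz, \eqref{KT}, and \eqref{holder} give
$$
\sum_{|I|=\sigma}\E\|F_I\|_2^2\les\min(\sigma,R^2).
$$
On each $J$, use either unitarity or \eqref{smooth}. This yields
$$
a_j\les\min(\sigma^{1/2}/R,1)\min(\sigma^{1/2},N^{-2\theta}).
$$
On the other hand, the $L^1\to L^\infty$ estimate gives
$$
\|\chi_A(t)P_{>N}e^{i(t-s)\Delta}F(s)\|_2\les(R/\sigma)^{d/2}\|F(s)\|_2,\qquad\sigma\le t-s\le4\sigma.
$$
By Young's inequality, $a_j\les(R/\sigma)^{(d-2)/2}$. As $a_j\les1$ and $d\ge3$, it follows that $a_j\les(R/\sigma)^{1/2}$. Taking a geometric mean with $a_j\les N^{-2\theta}$, we obtain
$$
a_j\les N^{-\theta}\min\Big(\frac\sigma{\max(1,R^2)},\frac R\sigma\Big)^{1/4}.
$$
The sum over $j$ is $\les N^{-\theta}\min(R,1/R)^{1/8}$.
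\end{proof}

Apply the lemma to each $\chi_{A_k}V_tZ$, with $R=2^{-k}$. For $|A|\le r^d$ this gives
\be\label{highsum}
r^{-1}\nn{\chi_AP_{>N/r}D(V_tZ)}\les\Lambda N^{-\theta}\sum_k\min(2^kr,2^{-k}/r)^{1/8}m_k.
\ee

\begin{proof}[Proof of Theorem \ref{decay} for tame $V$]
For $T<\infty$, the number $X_T=\|1_{[0,T]}Z\|_{LD}$ is finite by \eqref{KT} and \eqref{holder}. Given $A$ with $|A|=r^d$, write
\be\label{split}
Z=P_{\le N/r}Z+P_{>N/r}e^{it\Delta}Z_0-iP_{>N/r}D(V_tZ).
\ee
Use the rescaled Proposition \ref{low} for the first term and \eqref{heat} for the second. For the third, use \eqref{highsum} with $1_{[0,T]}Z$ in place of $Z$. We find
$$
X_T\le C\alpha^{-1}\log^{1/2}N+C\Lambda N^{-\theta}X_T.
$$
Choose $N=(2+2C\Lambda)^{1/\theta}$ and let $T\to\infty$. Then $\|Z\|_{LD}\les\ell/\alpha$.
\end{proof}

General potentials are treated at the end of the proof of Theorem \ref{main}.

\section{Strichartz estimates for fixed initial data}\label{s4}

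If $V$ is tame, then $c\in\ell^2$. By Section \ref{s3}, $\Sigma<\infty$ and $V_tZ\in L^2_tL^{q',2}_x$ almost surely. So
$$
Z_+=\lim_{t\to\infty}e^{-it\Delta}Z(t)
$$
exists in $L^2$ almost surely, and $\|Z_+\|_2=1$. Our task is to bound $\Sigma$ in terms of $Q=2+\Lambda+\alpha^{-1}$ alone.

Let $\phi$ be the convolution kernel of $P_0$, and define $p\in(1,2)$ by $\frac1p=\frac12+\frac5{4d}$. The idea of the next lemma is that the potential can move away quickly, leaving the solution behind to radiate freely.

\begin{lemma}\label{obs}
Let $V$ be tame and $0<\epsilon<1$. There is a deterministic function $\psi$, with $\|\psi\|_2+\|\psi\|_p\le\epsilon$, such that
$$
\E\int_0^\infty|\langle u(t),\phi+\psi\rangle|^2\dd t\le\exp\big((Q/\epsilon)^C\big)\,\E\|P_0Z_+\|_2^2.
$$
\end{lemma}

\begin{proof}
Fix $T,L\ge1$. Let $v$ be uniformly distributed in $\{|v|\le L\}$ and independent of $B$, and let $\widetilde\E$ average over both. Let $U_\gamma(s)$ be the propagator from time $0$ to time $s$ for the potential $V(x-\gamma(s))$. Put
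$$
\gamma(s)=\alpha B_s+v\min(s,T),\qquad\Omega_s=\widetilde\E\big[U_\gamma(s)^*e^{is\Delta}\big].
$$

\emph{Step 1: $L^2$ bounds.} Apply Theorem \ref{decay} on $[0,T]$ after the Galilean transformation \eqref{gal}, and on $[T,\infty)$ after restarting at time $T$. For $\|h\|_2=1$ we get
$$
\widetilde\E\int_0^b\|1_{A_k+\gamma(s)}U_\gamma(s)h\|_2^2\dd s\les\min(\ell^2\alpha^{-2}4^{-k},b).
$$
For $a<b$, Duhamel's formula gives
$$
\langle(\Omega_b-\Omega_a)\phi,h\rangle=i\,\widetilde\E\int_a^b\big\langle V(\cdot-\gamma(s))e^{is\Delta}\phi,U_\gamma(s)h\big\rangle\dd s.
$$
By Cauchy--Schwarz on each $A_k$,
$$
\|(\Omega_b-\Omega_a)\phi\|_2\les Q^3\sum_k4^k\min(2^{-k},b^{1/2})\,w_k^{1/2},
$$
where $w_k=\widetilde\E\int_a^b\|1_{A_k+\gamma(s)}e^{is\Delta}\phi\|_2^2\dd s$.

First take $[a,b]=[0,T]$. Averaging in $v$ gives
$$
w_k\les\int_0^\infty\min\big(1,(2^kLs)^{-d}\big)\dd s\les2^{-k}/L.
$$
Since $\|e^{is\Delta}\phi\|_\infty\les(1+s)^{-d/2}$, we also have $w_k\les2^{-kd}$. Use the first bound for $2^k\le L^{1/2}$ and the second for $2^k>L^{1/2}$. As $\Omega_0=1$, this gives
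\be\label{o1}
\|\Omega_T\phi-\phi\|_2\les Q^3L^{-1/4}.
\ee

Next take $b=2a$, with $a\ge1$. Then $w_k\les a\min(1,(2^ka)^{-d})\le a(2^ka)^{-3}$, so
\be\label{o2}
\|(\Omega_{2a}-\Omega_a)\phi\|_2\les\frac{Q^3}a\sum_k\min(2^{-k/2},a^{1/2}2^{k/2})\les Q^3a^{-3/4}.
\ee

\emph{Step 2: spatial localization.} By \eqref{gal}, conjugating $U_\gamma(s)^*e^{is\Delta}$ with $e^{i\eta\cdot x}$ adds the velocity $2\eta$ to the path. The Cameron--Martin formula \eqref{CM} then gives
$$
e^{i\eta\cdot x}\Omega_s\phi=\widetilde\E\Big[e^{2\eta\cdot B_s/\alpha-2|\eta|^2s/\alpha^2}\,U_\gamma(s)^*e^{is\Delta}\big(e^{i\eta\cdot x}\phi\big)\Big].
$$
The right side is a smooth $L^2$-valued function of $\eta$. At $\eta=0$, the derivatives of order $n$ of the scalar exponential have $L^1_\omega$ norm $O((\sqrt s/\alpha)^n)$. Differentiating $25$ times and using unitarity, we obtain
\be\label{o3}
\big\||x|^{25}\Omega_s\phi\big\|_2\les(1+\sqrt s/\alpha)^{25}.
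\ee

H\"older's inequality, inside and outside a suitable ball, gives
$$
\|h\|_p\les\|h\|_2^{19/20}\big\||x|^{25}h\big\|_2^{1/20}.
$$
Together with \eqref{o1}--\eqref{o3}, this implies
$$
\begin{aligned}
\|\Omega_T\phi-\phi\|_{L^2\cap L^p}&\les Q^5T^{5/8}L^{-19/80},\\
\|(\Omega_{2a}-\Omega_a)\phi\|_{L^2\cap L^p}&\les Q^5a^{5/8-57/80}=Q^5a^{-7/80}.
\end{aligned}
$$
So $\Omega_{2^nT}\phi$ converges in $L^2\cap L^p$ to a limit $\phi+\psi$, with
$$
\|\psi\|_2+\|\psi\|_p\les Q^5\big(T^{-7/80}+T^{5/8}L^{-19/80}\big).
$$
Choose first $T$ and then $L$, both at most $(Q/\epsilon)^C$, so that $\|\psi\|_2+\|\psi\|_p\le\epsilon$.

\emph{Step 3: removing the drift.} By \eqref{CM}, the law of $\gamma$ has a density with respect to that of $\alpha B$. This density is the $v$-average of $\exp(v\cdot B_T/\alpha-|v|^2T/2\alpha^2)$, so its second moment is at most $e^{L^2T/\alpha^2}$. For deterministic $h$, Cauchy--Schwarz gives
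$$
|\langle h,\Omega_s\phi\rangle|^2\le e^{L^2T/\alpha^2}\,\E|\langle e^{-is\Delta}U_{\alpha B}(s)h,\phi\rangle|^2.
$$
Apply this to $h=u(t)$, conditionally on $\mathcal F_t$. By the Markov property,
$$
\E|\langle u(t),\Omega_s\phi\rangle|^2\le e^{L^2T/\alpha^2}\,\E\big|\big(P_0e^{-is\Delta}Z(t+s)\big)(\alpha B_t)\big|^2.
$$
Let $s=2^nT\to\infty$. Bounded convergence yields
$$
\E|\langle u(t),\phi+\psi\rangle|^2\le e^{L^2T/\alpha^2}\,\E\|e^{it\Delta}P_0Z_+\|_\infty^2.
$$
Finally, integrate in $t$. Bernstein's inequality and \eqref{KT} give $\|e^{it\Delta}P_0Z_+\|_{L^2_tL^\infty_x}\les\|P_0Z_+\|_2$ for each path.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{decay}]
Suppose first that $V$ is tame. Let $\phi_l=2^{l(d+2)/2}\phi(2^l\cdot)$ and
$$
b_l=2^{-l(d-2)/2}\sup_x\|P_lu(\cdot,x)\|_{L^2_{\omega,t}}=\sup_x\|\langle u,\phi_l(\cdot-x)\rangle\|_{L^2_{\omega,t}}.
$$
By H\"older's inequality, $b_l\les\Sigma<\infty$.

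Let $N$ be a power of two, and use \eqref{split} on $A_k$ with $r=2^{-k}$. The first term contributes at most $\sum_{2^l\le2^kN}2^{(l-k)(d-2)/2}b_l$ to $m_k$. The second is bounded pointwise by $C\mathcal M(e^{it\Delta}Z_0)$, so its contributions have $\ell^2$ norm $\les1$, by \eqref{atoms} and \eqref{KT}. The third is covered by \eqref{highsum}. Young's inequality gives
$$
\|m\|_{\ell^2}\les N^{(d-2)/2}\|b\|_{\ell^2}+1+\Lambda N^{-\theta}\|m\|_{\ell^2}.
$$
Since $\|m\|_{\ell^2}$ is finite, the last term can be absorbed for some $N\le Q^C$. By \eqref{sigma},
\be\label{sb}
\Sigma\le Q^C(1+\|b\|_{\ell^2}).
\ee

Choose $x_l$ at which at least half of the supremum defining $b_l$ is attained. Scaling and translation do not change $Q$. So Lemma \ref{obs} provides functions $\psi_l$ with $\|\psi_l\|_2\le\epsilon2^l$, $\|\psi_l\|_p\le\epsilon2^{-l/4}$, and
$$
\|\langle u,\phi_l(\cdot-x_l)+\psi_l\rangle\|_{L^2_{\omega,t}}^2\le\exp\big((Q/\epsilon)^C\big)\,\E\|P_lZ_+\|_2^2.
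$$
Let $\mathcal K(s,h)=\inf\{\|h_0\|_2+s\|h_1\|_{p'}:h=h_0+h_1\}$. Since $(L^2,L^{p'})_{4/5,2}=L^{q,2}$,
$$
\sum_l|\langle h,\psi_l\rangle|^2\le\epsilon^2\sum_l4^l\,\mathcal K(2^{-5l/4},h)^2\les\epsilon^2\|h\|_{L^{q,2}}^2.
$$
Also $\sum_l\|P_lZ_+\|_2^2\les1$. Therefore
$$
\|b\|_{\ell^2}\les\exp\big((Q/\epsilon)^C\big)+\epsilon\Sigma.
$$
Insert this in \eqref{sb} and take $\epsilon=Q^{-C'}$, with $C'=C'(d)$ large. We obtain $\Sigma\le C_*$.

Now let $V\in L^{d/2,\infty}$ be any real potential. The potentials $V^n=V1_{\{1/n<|V|<n\}}$ are tame and have norm at most $\Lambda$. Their solutions $Z^n$ are bounded in the reflexive space $L^2_{\omega,t}L^{q,2}_x$, so a subsequence converges weakly to an adapted $Z$. For $G$ in this space, $V^n_tG\to V_tG$ in $L^2_{\omega,t}L^{q',2}_x$, by dominated convergence. It follows that $V^n_tZ^n\rightharpoonup V_tZ$ in $L^2_{\omega,t}L^{q',2}_x$. By \eqref{KT}, Duhamel's formula passes to the limit, and $Z$ has a version in $C_tL^2_x$.

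Because $V$ is real, \eqref{mass} shows that every solution has constant $L^2$ norm. Applied to the difference of two solutions, this proves uniqueness along each path. The bounds for $Z$ in $L^2_{\omega,t}L^{q,2}_x$ and for each $\nn{\chi_AZ}$ follow by weak lower semicontinuity.
\end{proof}

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{main}, let $\|Z_0\|_2=1$. Then $Z_+=\lim_{t\to\infty}e^{-it\Delta}Z(t)$ exists in $L^2$ almost surely, and
$$
\E\exp\Big(\frac{\|Z\|_{L^2_tL^{q,2}_x}^2}{2C_*^2}\Big)\le2.
$$
\end{corollary}

\begin{proof}
The limit exists because $V_tZ\in L^2_tL^{q',2}_x$ almost surely.

Put $a(t)=\|Z(t)\|_{L^{q,2}}^2$. For tame $V$, restarting at time $t$ gives $\E[1_\Gamma\int_t^\infty a]\le C_*^2\,\mathbb P(\Gamma)$ for every $\Gamma\in\mathcal F_t$. This inequality passes to the weak limit above. As in Khas'minskii's lemma, successive conditioning gives
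$$
\E\Big(\int_0^\infty a\Big)^n=n!\,\E\int_{t_1<\dots<t_n}a(t_1)\cdots a(t_n)\dd t_1\cdots dt_n\le n!\,C_*^{2n}.
$$
Sum the exponential series.
\end{proof}

\section{Dependence on the amplitude}\label{s5}

For large $\alpha$, adapted sources that travel with the potential obey a better estimate than \eqref{KT}.

\begin{lemma}\label{gain}
If $F=\chi_AF$ is adapted, $|A|<\infty$, and $\nn F<\infty$, then
$$
\|DF\|_{LD}\les\frac{|A|^{1/d}}{\alpha^2}\nn F,\qquad\big(\E\|DF\|_{\St}^2\big)^{1/2}\les\frac{|A|^{1/d}}{1+\alpha}\nn F.
$$
\end{lemma}

\begin{proof}
For adapted $G\in L^2_{\omega,t}L^{q',2}_x$ put $\nu(G)^2=\sup_j\sum_{|I|=2^j}\E\|G_I\|_2^2$. By \eqref{KT}, $\nu(G)\les\|G\|_{L^2_{\omega,t}L^{q',2}_x}$. For any set $A'$ of finite measure, \eqref{heat} gives
$$
\nn{\chi_{A'}D_jG}^2\les2^j\min\big(1,|A'|(\alpha^22^j)^{-d/2}\big)\nu(G)^2.
$$
Take square roots and sum over $j$, using $d\ge3$:
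\be\label{nu}
\|DG\|_{LD}\les\alpha^{-1}\nu(G).
\ee
The same bound holds if any collection of pairs $I\prec J$ is omitted from $D$.

Fix $j$. The function $\sum_{|I'|=2^j}1_{I'}D(1_{I'}F)$ is obtained from $DF$ by keeping only the pairs that lie in a common dyadic interval of length $2^j$. Put $\kappa=\alpha^{-1}|A|^{1/d}\nn F$. By \eqref{mass} and \eqref{nu},
$$
\sum_{|I'|=2^j}\E\|F_{I'}\|_2^2=2\re\E\int_0^\infty\Big\langle F,\sum_{|I'|=2^j}1_{I'}D(1_{I'}F)\Big\rangle\dd t\les\kappa\,\nu(F).
$$
Since $\nu(F)<\infty$, we conclude that $\nu(F)\les\kappa$. The first assertion now follows from \eqref{nu}.

By \eqref{mass} again,
$$
\E\sup_t\|DF(t)\|_2^2\le2\,\nn F\,\nn{\chi_ADF}\les\kappa^2.
$$
For the other part of the norm, test $DF$ against $G$ of norm one in $L^2_{\omega,t}L^{q',2}_x$. As $DF$ is adapted, we may replace $G(t)$ by $\E[G(t)\mid\mathcal F_t]$ and assume that $G$ is adapted. For $I=[0,2^j]$, the polarized form of \eqref{mass} gives
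$$
\Big|\E\int_I\langle DF,G\rangle\dd t\Big|=\Big|\E\langle F_I,G_I\rangle-\E\int_I\langle F,DG\rangle\dd t\Big|\les\kappa\,\nu(G)\les\kappa.
$$
Letting $j\to\infty$, we obtain $(\E\|DF\|_{\St}^2)^{1/2}\les\kappa$. This is the second assertion for $\alpha\ge1$. For $\alpha\le1$ it follows directly from \eqref{KT} and \eqref{holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
i) Apply Lemma \ref{gain} to $F_k=\chi_{A_k}V_tZ$, for which $|A_k|^{1/d}\nn{F_k}\le c_k\|Z\|_{LD}$. Summation in $k$ gives
\be\label{two}
\begin{aligned}
\big(\E\|Z-e^{it\Delta}Z_0\|_{\St}^2\big)^{1/2}&\les(1+\alpha)^{-1}\|V\|_{L^{d/2,1}}\|Z\|_{LD},\\
\|Z-e^{it\Delta}Z_0\|_{LD}&\les\alpha^{-2}\|V\|_{L^{d/2,1}}\|Z\|_{LD}.
\end{aligned}
\ee
By Theorem \ref{decay}, $\|Z\|_{LD}\les\ell/\alpha$. When $\alpha^{-2}\|V\|_{L^{d/2,1}}$ is small, the second line and \eqref{heat} improve this to $\|Z\|_{LD}\les1/\alpha$. Insert these bounds in the first line.

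ii) For $V\in L^{d/2,\infty}_0$ we have $c_k\to0$ as $|k|\to\infty$. Let $n$ be the number of indices with $c_k>\epsilon$. By \eqref{sigma} and Theorem \ref{decay},
$$
\Sigma\les1+\epsilon\Sigma+n^{1/2}\Lambda\ell/\alpha.
$$
By Theorem \ref{main}, $\Sigma$ is finite. Take $\epsilon=\epsilon(d)$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
i) Take $Z_0=\varphi\in H^1$, where $(-\Delta+V)\varphi=\lambda\varphi$ and $\|\varphi\|_2=1$. Averaging Duhamel's formula shows that $y=\E u$ solves
$$
\partial_ty=(i+\alpha^2/2)\Delta y-iVy,\qquad y(0)=\varphi.
$$
Here $Vy\in L^2_tL^{q',2}_x\subset L^2_t\dot H^{-1}_x$. The parabolic energy identity therefore applies, and gives $\|y(t)\|_2^2+\alpha^2\int_0^t\|\nabla y\|_2^2=1$. Moreover,
$$
\frac d{dt}\big(e^{i\lambda t}\langle y,\varphi\rangle\big)=-\frac{\alpha^2}2e^{i\lambda t}\langle\nabla y,\nabla\varphi\rangle.
$$
Hence $|\langle y(t),\varphi\rangle|\ge1-\frac\alpha2\sqrt t\,\|\nabla\varphi\|_2\ge\frac12$ for $t\le\alpha^{-2}\|\nabla\varphi\|_2^{-2}$.

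Choose $\widetilde\varphi\in C_c^\infty$ with $\|\varphi-\widetilde\varphi\|_2\le\frac14$. At these times $|\langle y(t),\widetilde\varphi\rangle|\ge\frac14$, so $\|y(t)\|_q$ is bounded below independently of $\alpha$. By Minkowski's inequality,
$$
\E\|Z\|_{L^2_tL^q_x}\ge\|y\|_{L^2_tL^q_x}\ge c_\varphi/\alpha.
$$
The free solution has norm $O(1)$ in $\St$, so the claim follows.

ii) We have
$$
\E\langle Z_+-Z_0,Z_0\rangle=-i\,\E\int_0^\infty\langle V_tZ,e^{it\Delta}Z_0\rangle\dd t.
$$
Replace $Z$ by $e^{it\Delta}Z_0$ on the right. By \eqref{two}, \eqref{heat}, and Theorem \ref{decay}, the error is at most
$$
\sum_kc_k\|Z-e^{it\Delta}Z_0\|_{LD}\|e^{it\Delta}Z_0\|_{LD}=O(\alpha^{-4}).
$$
Substituting $s=\alpha^2t$, we get
$$
i\alpha^2\,\E\langle Z_+-Z_0,Z_0\rangle=\int_0^\infty\!\!\int(e^{s\Delta/2}V)\,|e^{is\Delta/\alpha^2}Z_0|^2\dd x\dd s+O(\alpha^{-2}).
$$
Since $\int_0^\infty\|e^{s\Delta/2}V\|_\infty\dd s\les\sum_kc_k$, dominated convergence shows that the right side tends to $2\int((-\Delta)^{-1}V)|Z_0|^2\dd x$. This is nonzero for a suitable $Z_0$. Finally, $\|Z_+-Z_0\|_2\le\|Z-e^{it\Delta}Z_0\|_{L^\infty_tL^2_x}$.
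\end{proof}

\appendix
\section{Standard estimates and symmetries}\label{app}

We use the endpoint estimates of Keel--Tao in Lorentz form \cite[Theorem 10.1]{KT}:
\be\label{KT}
\|e^{it\Delta}h\|_{\St}\les\|h\|_2,\qquad\|DF\|_{\St}\les\|F\|_{L^2_tL^{q',2}_x}.
\ee
By density, if $F\in L^2_tL^{q',2}_x$, then $Y=e^{it\Delta}h+DF$ is continuous in $L^2$ and
\be\label{mass}
\|Y(t)\|_2^2=\|h\|_2^2+2\re\int_0^t\langle F,Y\rangle\dd s.
\ee

For Lorentz spaces and real interpolation see \cite{BL}. H\"older's inequality gives $\|Vh\|_{L^{q',2}}\les\Lambda\|h\|_{L^{q,2}}$ and
\be\label{holder}
\|1_Ah\|_2\les|A|^{1/d}\|h\|_{L^{q,2}},\qquad\|1_Ah\|_{L^{q',2}}\les|A|^{1/d}\|h\|_2.
\ee
On the sphere of radius $R$, the Stein--Tomas theorem \cite{Ste} reads
\be\label{ST}
\Big\|\int_{|\xi|=R}e^{ix\cdot\xi}g(\xi)\dd S(\xi)\Big\|_{2(d+1)/(d-1)}^2\les R^{(d-1)/(d+1)}\int_{|\xi|=R}|g|^2\dd S.
\ee

Equation \eqref{eq} is preserved by spatial translations and by the scaling
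$$
Z\mapsto\lambda^{d/2}Z(\lambda^2t,\lambda x),\qquad V\mapsto\lambda^2V(\lambda x),\qquad B_t\mapsto\lambda^{-1}B_{\lambda^2t}.
$$
These leave $\alpha$, $\Lambda$, $\|Z\|_{LD}$, and $\|Z\|_{\St}$ unchanged. Conditionally on $\mathcal F_t$, the function $Z(t+\cdot,\cdot+\alpha B_t)$ solves \eqref{eq} with data $u(t)$ and Brownian motion $B_{t+\cdot}-B_t$.

Let $G_\eta(s)=e^{is\Delta}e^{i\eta\cdot x}e^{-is\Delta}$, so that $G_\eta(s)h=e^{i\eta\cdot x-is|\eta|^2}h(x-2s\eta)$. For $\gamma_\eta(s)=\gamma(s)+2s\eta$, Galilean invariance states that
\be\label{gal}
\begin{aligned}
U_{\gamma_\eta}(s)&=G_\eta(s)U_\gamma(s)e^{-i\eta\cdot x},\\
U_{\gamma_\eta}(s)^*e^{is\Delta}&=e^{i\eta\cdot x}U_\gamma(s)^*e^{is\Delta}e^{-i\eta\cdot x}.
\end{aligned}
\ee
If $\Phi$ is a bounded measurable functional of the path on $[0,s]$ and $w\in\R^d$, the Cameron--Martin formula is
\be\label{CM}
\E\,\Phi\big((B_t+wt)_{t\le s}\big)=\E\big[e^{w\cdot B_s-|w|^2s/2}\,\Phi\big((B_t)_{t\le s}\big)\big].
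\ee

\end{document}
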